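# A short proof of asymptotic normality for high-dimensional instrumental variables regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gold, Lederer and Tao gave conditions under which a one-step update of a two-stage estimator is asymptotically normal when both the instruments and the endogenous regressors are numerous. We prove their theorem with one application of Hölder's inequality and Lyapunov's central limit theorem. The proof treats Gaussian and non-Gaussian noise together and does not use two of the original conditions. It does use the standing tail assumption on the instruments, and we show by example that the theorem is false if this assumption is simply deleted. We also give a short verification of the theorem's remainder condition for the two-stage Lasso, under weaker growth conditions.

**Keywords:** Instrumental variables, de-biasing, central limit theorem, Lasso.

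## 1. Introduction

### 1.1. Overview

Regularized estimators are biased, and confidence intervals built on them require a correction. For the linear model
$$y=X\beta+u$$
with exogenous regressors, such corrections are well understood [12, 13, 16]. When $X$ is correlated with $u$, one brings in instruments $Z$ and works with a prediction $\hat D$ of $D=\mathbb E[X\mid Z]$.

Gold, Lederer and Tao [11], henceforth GLT, allow both $X$ and $Z$ to have more columns than rows. They correct an initial estimator $\hat\beta$ by one Newton-type step. Their main theorem ("Weak limits", in their Section 3.3) says that each coordinate of the result is asymptotically normal, provided that four explicit remainders vanish.

Their proof divides the leading term by a random scale, separates Gaussian from general noise, checks a Lindeberg condition by successive truncations, and finally removes the random scale. These steps can all be omitted. The weights in the leading term are projections of the instruments onto a single vector of bounded length, so their moments are bounded in every dimension.

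### 1.2. Our contributions

The main contribution is the proof of GLT's theorem, restated here as Theorem 3.2. The whole argument is in Appendices A.1 and A.2 and uses nothing from Section 3.3 or Section 4.

We also settle a question about the scope of the theorem. GLT adopt sub-Gaussian instruments as a standing assumption (their Sections 1.1 and 2.1). They do not repeat it in the theorem, and their discussion suggests that it can be dispensed with. We show that without it the Gaussian half of the theorem remains true, while the non-Gaussian half is false. Either of two small changes to the hypotheses restores the latter.

Finally, the theorem takes negligible remainders as a hypothesis, and most of GLT's appendix verifies this hypothesis for the two-stage Lasso. We shorten that part as well, using the optimality conditions of the first stage. The argument covers GLT's tuning parameters. With smaller ones, it replaces their requirement $s_A^2s_\beta\log p_z=o(\sqrt n)$ on the sparsities of the two stages by $(s_A+s_\beta)\log p_z=o(\sqrt n)$.

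### 1.3. Related work

The estimator, its decomposition and the statement of Theorem 3.2 are due to GLT; we refer to their version of November 2019. We know of no other proof of that theorem.

Normalizing by a population variance and applying Lyapunov's theorem is a standard device, found for example in [1, 7], and we claim no novelty for it. The closest limit theorem is that of Caner and Kock [8] for a desparsified GMM estimator. It allows heteroscedasticity but requires more than eight moments of the noise, whereas Theorem 3.2 requires $2+\nu$. Other procedures for many endogenous regressors appear in [2, 5, 9]. In particular, Belloni, Hansen and Newey [2] already reach a condition of the form $s\log p=o(\sqrt n)$ with a different estimator. Error bounds for the two-stage Lasso were obtained earlier by Zhu [17].

Several auxiliary arguments also have precedents. Conditioning on $Z$ under Gaussian noise is GLT's argument. Deriving a Lindeberg condition from the stability of a sum of squares goes back to Raikov; see [10]. The optimality and cone inequalities for the Lasso are classical [3]. Passing from a sup-norm bound to an $\ell_1$ bound on the cone follows [9, 15], and the bounds for the precision matrix are variants of those in [6]. We prove the versions that we use.

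### 1.4. Organization

Section 2 fixes the model. Section 3 states the limit theorem and examines the role of the tail assumption. Section 4 treats the two-stage Lasso. The proofs follow the references.

### 1.5. Basic notation and preliminaries

We write $[p]=\{1,\dots,p\}$ and use $\leadsto$ for weak convergence. For a matrix $M$, $\|M\|_\infty$ is the largest absolute entry and $\|M\|_{L_1}$ is the largest $\ell_1$ norm of a column. Thus
$$\|Mb\|_1\le\|M\|_{L_1}\|b\|_1,\qquad \|Mb\|_\infty\le\|M\|_\infty\|b\|_1,\qquad \|M^\top N\|_\infty\le\|M\|_{L_1}\|N\|_\infty .$$
Subscripts index rows and superscripts index columns. Dimensions, parameters and distributions may depend on $n$, but constants do not. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$.

The sub-Gaussian norm is $\|\xi\|_{\psi_2}=\inf\{t>0:\mathbb E e^{\xi^2/t^2}\le2\}$. For a random vector, one takes the supremum over its projections onto unit vectors. If $\|\xi\|_{\psi_2}\le\tau$, then $\mathbb P(|\xi|>t)\le2e^{-t^2/\tau^2}$ and $\mathbb E|\xi|^t\le C_t\tau^t$ for all $t>0$.

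We use the central limit theorem in the following form [4, Theorems 27.2 and 27.3]. For each $n$, let $\xi_1,\dots,\xi_n$ be i.i.d. with mean zero and variance one. Then $n^{-1/2}\sum_i\xi_i\leadsto N(0,1)$ under either of these conditions:

- *Lyapunov:* $\mathbb E|\xi_1|^s=O(1)$ for a constant $s>2$.
- *Lindeberg:* $\mathbb E[\xi_1^2\,1\{|\xi_1|>\epsilon\sqrt n\}]\to0$ for every $\epsilon>0$.

Theorem 3.2 needs only the first.

## 2. Two-stage estimation

### 2.1. Model

The $n$ observations satisfy
$$y=X\beta+u,\qquad X=D+V,\qquad D=ZA,$$
with $\mathbb E[u_i\mid z_i]=0$ and $\mathbb E[v_i\mid z_i]=0$. Here $X$ is $n\times p_x$, $Z$ is $n\times p_z$, and $p_x\le p_z$. The columns of $A$ are denoted by $\alpha^k$.

The matrix $\Sigma_d=\mathbb E[d_id_i^\top]$ is invertible and does not depend on $i$. Its inverse $\Theta$ has rows $\theta_k$. We put $\bar\Sigma_d=D^\top D/n$ and $\hat\Sigma_z=Z^\top Z/n$.

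The following is the part of GLT's standing assumptions that the limit theorem needs. It is in force except in Section 3.3 and its proofs.

**Assumption 2.1 (First stage).** The $z_i$ are i.i.d., and there are constants $\tau_z,m_A$ such that $\|z_i\|_{\psi_2}\le\tau_z$ and $\|A\|_{L_1}\le m_A$.

### 2.2. Generic two-stage estimators

Let $\hat A$, $\hat\beta$ and $\hat\Theta$ be arbitrary estimators of $A$, $\beta$ and $\Theta$. Write $\hat\theta_k$ for the rows of $\hat\Theta$, and set $\hat D=Z\hat A$ and $\hat\Sigma_d=\hat D^\top\hat D/n$.

## 3. Main result

### 3.1. One-step with endogeneity

GLT's update is
$$\tilde\beta=\hat\beta+\hat\Theta\hat D^\top(y-X\hat\beta)/n .$$

**Lemma 3.1 (Decomposition).** *We have $\sqrt n(\tilde\beta-\beta)=\Theta D^\top u/\sqrt n+\sum_{\ell=1}^4f_\ell$, where*
$$\begin{aligned}
f_1&=(\hat\Theta-\Theta)D^\top u/\sqrt n, & f_2&=\hat\Theta(\hat D-D)^\top u/\sqrt n,\\
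f_3&=\hat\Theta\hat D^\top(X-\hat D)(\beta-\hat\beta)/\sqrt n,\quad & f_4&=\sqrt n(\hat\Theta\hat\Sigma_d-I)(\beta-\hat\beta).
\end{aligned}$$

### 3.2. Asymptotic normality

Take a coordinate $j\in[p_x]$ and define
$$g_i=\langle\theta_j,d_i\rangle,\qquad \omega_j^2=\mathbb E[g_i^2u_i^2],\qquad T_n=\frac1{\omega_j\sqrt n}\sum_{i=1}^ng_iu_i .$$
Note that $\mathbb Eg_i^2=\theta_j^\top\Sigma_d\theta_j=\Theta_{jj}$. We keep GLT's numbering of the conditions.

**Theorem 3.2 (Weak limits).** *In the model of Section 2, assume that*

- *(1) $\|\bar\Sigma_d-\Sigma_d\|_\infty=o_P(1)$;*
- *(2) $\|f_\ell\|_\infty=o_P(1)$ for $\ell\in[4]$;*
- *(3) $\min_k\Theta_{kk}>\vartheta$ for a constant $\vartheta>0$;*
- *(4) $\max_k\|\theta_k\|_1\le m_\Theta$ for a constant $m_\Theta$.*

*Let $\sigma_u$ be bounded away from zero and infinity, and assume one of the following:*

- *(5) Given $Z$, the $u_i$ are i.i.d. $N(0,\sigma_u^2)$.*
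- *(6) The pairs $(z_i,u_i)$ are i.i.d. with $\mathbb E[u_i^2\mid z_i]=\sigma_u^2$, and for constants $\zeta\in(0,1/2)$ and $\nu>0$,*
  - *(6a) $\mathbb P(|g_i|>n^\zeta)\to0$;*
  - *(6b) $\mathbb E|u_i|^{2+\nu}\lesssim\sigma_u^{2+\nu}$.*

*Then*
$$\sqrt n(\tilde\beta_j-\beta_j)/\omega_j\leadsto N(0,1).$$
*The same is true with any $\hat\omega_j=\omega_j+o_P(1)$ in the denominator.*

The proof uses neither (1) nor (6a). Condition (3) is also redundant. Indeed, $\mathbb E[g_id_{ij}]=1$, so the Cauchy–Schwarz inequality gives $\Theta_{jj}\ge1/\mathbb Ed_{ij}^2$, and $\mathbb Ed_{ij}^2$ is bounded by Assumption 2.1.

### 3.3. Instruments with heavy tails

The next two results describe what remains of the theorem without Assumption 2.1.

**Proposition 3.3 (Weak limits without sub-Gaussian instruments).** *Drop Assumption 2.1 and keep (1)–(4). Both conclusions of Theorem 3.2 hold in each of the following cases:*

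- *(i) Condition (5) holds.*
- *(ii) Condition (6) holds, and $\mathbb E[|u_i|^{2+\nu}\mid z_i]\lesssim1$ almost surely.*
- *(iii) Condition (6) holds, and $\mathbb E[g_i^2\,1\{|g_i|>n^\zeta\}]\to0$ for some $\zeta<\nu/(4+2\nu)$.*

The extra requirement in (ii) follows from (6b) when $u_i$ is independent of $z_i$. In general, some addition to (6) is unavoidable.

**Proposition 3.4 (Counterexample).** *Drop Assumption 2.1. For every $\nu>0$, there are models and estimators that satisfy (1)–(4) and (6), with $|g_i|\le n^{\nu/(4+2\nu)}$ almost surely, for which the conclusion of Theorem 3.2 fails.*

The range of $\zeta$ in (iii) is therefore sharp. The example also locates a gap in GLT's argument under (6), which makes no use of Assumption 2.1. In their Lindeberg sum, the weights $g_i^2$ are summed separately from conditional expectations that depend on $z_i$. This step fails when the large weights and the heavy noise occur at the same observations.

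## 4. Two-stage Lasso

We now verify condition (2), and construct $\hat\omega_j$, for GLT's estimators.

### 4.1. Two-stage estimator

Let
$$\hat\alpha^k\in\arg\min_a\Big\{\frac{\|x^k-Za\|_2^2}{2n}+r_k\|a\|_1\Big\},\qquad
\hat\beta\in\arg\min_b\Big\{\frac{\|y-\hat Db\|_2^2}{2n}+r_\beta\|b\|_1\Big\}.$$
The rows of $\hat\Theta$ solve the CLIME program of [6],
$$\hat\theta_k\in\arg\min\{\|\theta\|_1:\|\hat\Sigma_d\theta-e_k\|_\infty\le\mu\},$$
where $e_k$ is the $k$th basis vector. We set $\hat\theta_k=0$ if the program is infeasible.

**Definition 4.1 (Tuning parameters).** Put $\lambda=\sqrt{(\log p_z)/n}$ and $\hat\lambda=\lambda\|\hat\Sigma_z\|_\infty^{1/2}$. For numbers $c_k,c_u$ in a fixed compact subset of $(0,\infty)$, set
$$r_k=c_k\hat\lambda,\qquad r_A=\max_kr_k,\qquad r_u=c_u\hat\lambda,\qquad r_0=m_A(m_\beta r_A+r_u),$$
with $m_\beta$ as in (L1) below.

### 4.2. Estimation error bounds

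**Assumption 4.2 (Regularity).** We have $p_z\to\infty$, and the following hold, (L2)–(L5) with probability approaching one.

- (L1) For constants $m_\beta,m_\Theta$, we have $\|\beta\|_1\le m_\beta$ and $\|\Theta\|_{L_1}\le m_\Theta$. The supports $S_k$ of the $\alpha^k$ have size at most $s_A$, and that of $\beta$ has size at most $s_\beta$, where $s_A,s_\beta\ge1$. For a constant $q\in[0,1)$, $\max_k\sum_l|\Theta_{kl}|^q\le s_\Theta$, with $0^0=0$.
- (L2) We have $\|\hat\Sigma_z\|_\infty\lesssim1$. For a constant $\phi>0$ and all $k$, $\phi^2\|\delta_{S_k}\|_1^2\le s_A\,\delta^\top\hat\Sigma_z\delta$ whenever $\|\delta_{S_k^c}\|_1\le3\|\delta_{S_k}\|_1$.
- (L3) We have $4\|Z^\top u/n\|_\infty\le r_u$, and $4\|Z^\top v^k/n\|_\infty\le r_k$ for all $k$.
- (L4) We have $\|\Theta\hat\Sigma_d-I\|_\infty\le\mu$.
- (L5) We have $r_0\le r_\beta\lesssim t_n\lambda$ for a deterministic sequence $t_n\ge1$.
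- (L6) We have $\Delta_n:=\sqrt{\log p_z}\,\{s_\Theta\mu^{1-q}+s_A\lambda+t_ns_\beta(\lambda+\mu)\}=o_P(1)$.

This covers GLT's setting with $t_n=s_A$. With $\bar s=s_A/\phi^2$, their penalty is
$$r_\beta=16\bar sr_A\|\hat\Sigma_z\|_\infty(4m_\beta\bar sr_A+m_A)+(4\bar sr_A+m_A)(m_\beta r_A+r_u),$$
which lies between $r_0$ and a multiple of $s_A\lambda$ when $s_A\lambda\to0$. Their growth conditions require
$$s_\Theta\mu^{1-q}\sqrt{\log p_z}+s_A^2s_\beta(\log p_z)/\sqrt n+\mu s_As_\beta\sqrt{\log p_z}\to0,$$
which implies (L6). They obtain (L3) from sub-Gaussianity of the noise given $Z$, as does Lemma 4.5 below. Their compatibility condition on $\hat D$ is not needed here.

**Lemma 4.3 (Estimation errors).** *Under Assumption 4.2, with probability approaching one, $\max_k\|\hat\theta_k\|_1\le m_\Theta$ and*
$$\|\hat A-A\|_{L_1}\lesssim s_A\lambda,\qquad \|\hat\beta-\beta\|_1\lesssim t_ns_\beta\lambda,\qquad \max_k\|\hat\theta_k-\theta_k\|_1\lesssim s_\Theta\mu^{1-q}.$$

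The proof keeps the first-stage residual $X-\hat D$ intact. The Lasso makes this residual almost orthogonal to $Z$, and hence to $\hat D$. Splitting it into noise and estimation error, as GLT do, produces more terms and a factor $s_A$.

### 4.3. Remainder terms and scale factors

**Lemma 4.4 (Remainders).** *Under Assumption 4.2, $\max_\ell\|f_\ell\|_\infty\lesssim\Delta_n$ with probability approaching one. In particular, condition (2) holds.*

**Lemma 4.5 (Sub-Gaussian noise).** *Let $p_z\to\infty$. Suppose that, given $Z$, the vectors $u$ and $v^k$ have sub-Gaussian norms at most a constant $\tau$.*

- *(i) If all $c_k$ and $c_u$ are at least $6\tau$, then (L3) holds.*
- *(ii) If (L1)–(L3) hold and $s_A\lambda\to0$, then there is a constant $C_0$ such that (L4) holds for every $\mu\ge C_0\lambda$.*
- *(iii) Under Assumption 4.2 and either (5) or (6), the estimator $\hat\omega_j=|\hat\Theta_{jj}|^{1/2}\|y-X\hat\beta\|_2/\sqrt n$ satisfies $\hat\omega_j-\omega_j=o_P(1)$.*

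**Corollary 4.6 (Additive sparsity condition).** *Assume the hypotheses of Lemma 4.5(i), (L1) with $q=0$, (L2), and either (5) or (6). Take $r_\beta=r_0$ and $\mu=C_0\lambda$. If*
$$(s_A+s_\beta+s_\Theta)\log p_z=o(\sqrt n),$$
*then $\sqrt n(\tilde\beta_j-\beta_j)/\hat\omega_j\leadsto N(0,1)$.*

## 5. Conclusion

GLT's limit theorem rests on one estimate, $\|A\theta_j\|_2\le m_Am_\Theta$. The tail assumption that makes this estimate useful can be exchanged for other conditions, but it cannot just be removed.

For the two-stage Lasso, first-stage optimality gives shorter proofs and weaker sparsity requirements. This answers GLT's question of whether their growth conditions can be relaxed. As in their work, the tuning parameters depend on unknown constants, and our results do not cover data-driven choices.

# Appendix: Proofs

## A. Materials for Section 3

### A.1. Proof of Lemma 3.1

Since $y=X\beta+u$,
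$$\tilde\beta-\beta=\hat\Theta\hat D^\top u/n+(\hat\Theta\hat D^\top X/n-I)(\beta-\hat\beta).$$
Insert $\hat\Theta\hat D^\top=\Theta D^\top+(\hat\Theta-\Theta)D^\top+\hat\Theta(\hat D-D)^\top$ in the first term and $X=(X-\hat D)+\hat D$ in the second. ∎

### A.2. Proof of Theorem 3.2

Under either (5) or (6), the pairs $(z_i,u_i)$ are i.i.d., $\mathbb E[u_i^2\mid z_i]=\sigma_u^2$, and $\mathbb E|u_i|^{2+\nu}=O(1)$ for some $\nu>0$. Hence $\omega_j^2=\sigma_u^2\Theta_{jj}$ is bounded away from zero by (3), and the variables $g_iu_i/\omega_j$ are i.i.d. with mean zero and variance one.

By Assumption 2.1 and (4),
$$g_i=\langle A\theta_j,z_i\rangle,\qquad \|A\theta_j\|_2\le\|A\theta_j\|_1\le m_Am_\Theta .$$
So $\|g_i\|_{\psi_2}\le m_Am_\Theta\tau_z$, and every moment of $g_i$ is $O(1)$. Put $s=2+\nu/2$ and define $t$ by $1/s=1/t+1/(2+\nu)$. Hölder's inequality gives
$$(\mathbb E|g_iu_i|^s)^{1/s}\le(\mathbb E|g_i|^t)^{1/t}\,(\mathbb E|u_i|^{2+\nu})^{1/(2+\nu)}=O(1).$$
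Therefore $T_n\leadsto N(0,1)$ by Lyapunov's theorem.

Lemma 3.1, condition (2) and the lower bound on $\omega_j$ yield
$$\sqrt n(\tilde\beta_j-\beta_j)/\omega_j=T_n+o_P(1).\tag{A.1}$$
The same lower bound gives $\hat\omega_j/\omega_j=1+o_P(1)$. Both conclusions now follow from Slutsky's lemma. ∎

### A.3. Proofs for Section 3.3

**Proof of Proposition 3.3.** The last paragraph of A.2 does not use Assumption 2.1, so it suffices to show that $T_n\leadsto N(0,1)$. Let $W=\sum_ig_i^2/(n\Theta_{jj})$. By (1), (3) and (4),
$$|W-1|=|\theta_j^\top(\bar\Sigma_d-\Sigma_d)\theta_j|/\Theta_{jj}\le m_\Theta^2\|\bar\Sigma_d-\Sigma_d\|_\infty/\vartheta=o_P(1).$$

*Case (i).* Given $Z$, $T_n$ is $N(0,W)$. By bounded convergence, $\mathbb Ee^{\mathrm itT_n}=\mathbb Ee^{-t^2W/2}\to e^{-t^2/2}$.

For the other cases, write $(g,u)$ for $(g_1,u_1)$ and fix $\epsilon>0$. For any $M>0$, splitting according to whether $|g|>M$ gives
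$$\mathbb E[g^2u^2\,1\{|gu|>\epsilon\sqrt n\}]\le\sigma_u^2\,\mathbb E[g^2\,1\{|g|>M\}]+\frac{\mathbb E[|gu|^{2+\nu}\,1\{|g|\le M\}]}{(\epsilon\sqrt n)^\nu}.\tag{A.2}$$
Since $\omega_j$ is bounded away from zero, Lindeberg's condition holds if the left side tends to zero for every $\epsilon$.

*Case (ii).* Put $a=g^2/\Theta_{jj}$, $h(x)=e^{-x}-1+x$ and $\gamma_n=n\,\mathbb Eh(a/n)$. Since $\mathbb Ea=1$ and $0\le h(x)\le x$ for $x\ge0$, we have $\gamma_n\in[0,1]$. By independence,
$$\mathbb Ee^{-W}=\Big(1-\frac{1-\gamma_n}n\Big)^n=e^{\gamma_n-1}+o(1).$$
The left side tends to $e^{-1}$, so $\gamma_n\to0$. The function $h(x)/x$ is positive and increasing on $(0,\infty)$. Hence, for each $\eta>0$,
$$\mathbb E[a\,1\{a>\eta n\}]\le\eta\gamma_n/h(\eta)\to0 .$$
Take $M^2=\eta n\Theta_{jj}$ in (A.2), and recall that $\Theta_{jj}\le m_\Theta$. The first term tends to zero. By the conditional moment bound, the second is $\lesssim M^\nu\,\mathbb Eg^2/(\epsilon\sqrt n)^\nu\lesssim\eta^{\nu/2}\epsilon^{-\nu}$. Let $n\to\infty$ and then $\eta\to0$.

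*Case (iii).* Take $M=n^\zeta$. The first term of (A.2) tends to zero by hypothesis, and the second is $O(n^{\zeta(2+\nu)-\nu/2})=o(1)$. ∎

**Proof of Proposition 3.4.** Set $\pi=n^{-\nu/(2+\nu)}$ and $\rho=n^{-2/(2+\nu)}$, so that $n\pi\rho=1$ and $\pi\rho^{-\nu/2}=1$. Take mutually independent variables $B_i\sim\mathrm{Bernoulli}(\pi)$ and $B_i'\sim\mathrm{Bernoulli}(\rho)$, and symmetric signs $\varepsilon_i,\varepsilon_i'$. Let $p_x=p_z=1$, $A=1$, $V=0$, and
$$z_i=\varepsilon_iB_i/\sqrt\pi,\qquad u_i=\varepsilon_i'\big(1-B_i+B_iB_i'/\sqrt\rho\big).$$

Then $\Sigma_d=\Theta=1$, which gives (3) and (4). Also $g_i=z_i$, and
$$\mathbb E[u_i\mid z_i]=0,\quad \mathbb E[u_i^2\mid z_i]=1,\quad \mathbb E|u_i|^{2+\nu}=2-\pi,\quad |g_i|\le n^{\nu/(4+2\nu)} .$$
So $\omega_1=1$, and (6) holds with $\zeta=\nu/(4+2\nu)$. Condition (1) holds because $\operatorname{Var}\bar\Sigma_d\le\mathbb Ez_1^4/n=\rho\to0$.

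Use least squares in both stages and take $\hat\Theta=1/\hat\Sigma_d$. These estimators are defined on the event $Z\ne0$, whose probability tends to one. On that event $\hat D=D=X$, so $f_2=f_3=f_4=0$. Moreover, $f_1=(\bar\Sigma_d^{-1}-1)T_n=o_P(1)$, since $\mathbb ET_n^2=1$. Thus (2) and (A.1) hold. However,
$$T_n=\sum_{i=1}^n\varepsilon_i\varepsilon_i'B_iB_i'$$
is integer-valued, so it cannot converge weakly to $N(0,1)$. ∎

The dimension plays no role in this example. One may append $n$ further instruments that are independent symmetric signs and take $A=\hat A=\hat\Theta=I$ and $\beta=\hat\beta=0$. All remainders are then zero, and $T_n$ is unchanged for $j=1$. Condition (1) follows from Hoeffding's inequality, applied conditionally on the first instrument, and a union bound.

## B. Materials for Section 4

### B.1. Two deterministic facts

For real $a,b$, the triangle inequality gives $|a-b|+|b|-|a|\le2\min(|a-b|,|b|)$. Summing over the coordinates of two vectors $\hat b$ and $b$, we get
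$$\|\hat b-b\|_1+\|b\|_1-\|\hat b\|_1\le2\sum_l\min(|\hat b_l-b_l|,|b_l|).\tag{B.1}$$

**Lemma B.1 (Lasso inequalities).** *Let $\hat b$ minimize $a\mapsto\|w-Ma\|_2^2/(2n)+r\|a\|_1$, where $r>0$. Let $b$ have support $S$ and satisfy $\|M^\top(w-Mb)/n\|_\infty\le\kappa r$ with $\kappa<1$. Then, with $\delta=\hat b-b$,*
$$\|M^\top(w-M\hat b)/n\|_\infty\le r,\qquad \|M^\top M\delta/n\|_\infty\le2r,\qquad (1-\kappa)\|\delta\|_1\le2\|\delta_S\|_1 .$$

*Proof.* The first bound is the subgradient condition at $\hat b$, and the second follows by the triangle inequality. Comparing the objective at $\hat b$ and at $b$ gives
$$0\le\|M\delta\|_2^2/(2nr)\le\kappa\|\delta\|_1+\|b\|_1-\|\hat b\|_1 .$$
By (B.1), the right side is at most $2\|\delta_S\|_1-(1-\kappa)\|\delta\|_1$. ∎

### B.2. Proof of Lemma 4.3

We work on the event where (L2)–(L5) hold. There $Z\neq0$ by (L2), so the penalties are positive. By (L6), $s_A\lambda\to0$ and $s_\beta\mu=o_P(1)$.

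*First stage.* By (L3), Lemma B.1 applies to each $\hat\alpha^k$ with $\kappa=1/4$. Its first two bounds give
$$\|Z^\top(X-\hat D)/n\|_\infty\le r_A,\qquad \|\hat\Sigma_z(\hat A-A)\|_\infty\le2r_A .\tag{B.2}$$
For $\delta=\hat\alpha^k-\alpha^k$, the third gives $\|\delta\|_1\le\frac83\|\delta_{S_k}\|_1$. So (L2) applies to $\delta$, and
$$\|\delta\|_1^2\lesssim s_A\,\delta^\top\hat\Sigma_z\delta\le2s_Ar_A\|\delta\|_1 .$$
Thus $\|\hat A-A\|_{L_1}\lesssim s_A\lambda$ and $\|\hat A\|_{L_1}\le m_A+o(1)$. This step uses only (L1)–(L3) and $s_A\lambda\to0$.

*Second stage.* Since $y-\hat D\beta=(X-\hat D)\beta+u$ and $\hat D=Z\hat A$, (B.2) and (L3) give
$$\|\hat D^\top(y-\hat D\beta)/n\|_\infty\le(m_A+o(1))(m_\beta r_A+r_u/4).$$
The ratio $r_u/r_A$ is bounded away from zero. For large $n$, the right side is therefore at most $\kappa r_0\le\kappa r_\beta$ with a constant $\kappa<1$. Now let $\delta=\hat\beta-\beta$. Lemma B.1 yields $\|\hat\Sigma_d\delta\|_\infty\le2r_\beta$ and $\|\delta\|_1\lesssim s_\beta\|\delta\|_\infty$. From $\delta=\Theta\hat\Sigma_d\delta-(\Theta\hat\Sigma_d-I)\delta$ and (L4),
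$$\|\delta\|_1\lesssim s_\beta\big(2m_\Theta r_\beta+\mu\|\delta\|_1\big).$$
As $s_\beta\mu=o_P(1)$, the last term can be absorbed into the left side with probability approaching one. This leaves $\|\delta\|_1\lesssim s_\beta r_\beta\lesssim t_ns_\beta\lambda$.

*Precision matrix.* By (L4), $\theta_k$ is feasible, so $\|\hat\theta_k\|_1\le\|\theta_k\|_1\le m_\Theta$. The identity
$$\hat\theta_k-\theta_k=\Theta(\hat\Sigma_d\hat\theta_k-e_k)-(\Theta\hat\Sigma_d-I)\hat\theta_k$$
gives $\|\hat\theta_k-\theta_k\|_\infty\le2m_\Theta\mu$. Then (B.1) gives
$$\|\hat\theta_k-\theta_k\|_1\le2\sum_l\min(2m_\Theta\mu,|\Theta_{kl}|)\le2s_\Theta(2m_\Theta\mu)^{1-q}.\qquad∎$$

### B.3. Proofs for Section 4.3

**Proof of Lemma 4.4.** By Lemma 4.3, (L3), (B.2) and the constraint defining $\hat\theta_k$, the following hold for all $k$ with probability approaching one:
$$\begin{aligned}
|f_{1,k}|/\sqrt n&=|\langle A(\hat\theta_k-\theta_k),\,Z^\top u/n\rangle| &&\lesssim s_\Theta\mu^{1-q}\lambda,\\
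|f_{2,k}|/\sqrt n&=|\langle(\hat A-A)\hat\theta_k,\,Z^\top u/n\rangle| &&\lesssim s_A\lambda^2,\\
|f_{3,k}|/\sqrt n&\le\|\hat A\hat\theta_k\|_1\,\|Z^\top(X-\hat D)/n\|_\infty\,\|\hat\beta-\beta\|_1 &&\lesssim t_ns_\beta\lambda^2,\\
|f_{4,k}|/\sqrt n&\le\|\hat\Sigma_d\hat\theta_k-e_k\|_\infty\,\|\hat\beta-\beta\|_1 &&\lesssim t_ns_\beta\mu\lambda .
\end{aligned}$$
Multiply by $\sqrt n$ and use $\sqrt n\,\lambda=\sqrt{\log p_z}$. ∎

**Proof of Lemma 4.5.** (i) Let $w$ be $u$ or one of the $v^k$. Each column of $Z$ satisfies $\|z^l\|_2^2\le n\|\hat\Sigma_z\|_\infty$, so the sub-Gaussian tail bound gives
$$\mathbb P\big(4|\langle z^l,w\rangle|/n>6\tau\hat\lambda\mid Z\big)\le2p_z^{-9/4}.$$
There are at most $2p_z^2$ pairs $(l,w)$, and a union bound proves the claim.

(ii) With $H=\hat\Sigma_z(\hat A-A)$, we have $\hat\Sigma_d-\bar\Sigma_d=\hat A^\top H+H^\top A$. The first-stage step in B.2 then gives $\|\hat\Sigma_d-\bar\Sigma_d\|_\infty\lesssim\lambda$ with probability approaching one.

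Next we use Bernstein's inequality [14, Corollary 5.17 and Remark 5.18]. If the $\xi_i$ are independent and $\mathbb Ee^{|\xi_i|/K}\le2$, then, for an absolute constant $c>0$,
$$\mathbb P\Big(\Big|\frac1n\sum_i(\xi_i-\mathbb E\xi_i)\Big|>t\Big)\le2e^{-cn\min(t^2/K^2,\;t/K)} .$$
Since $|d_{ik}d_{il}|\le(d_{ik}^2+d_{il}^2)/2$, this applies to $\xi_i=d_{ik}d_{il}$ with $K=m_A^2\tau_z^2$. Take $t$ to be a large multiple of $\lambda$, which tends to zero, and sum over $k,l$. We obtain $\|\bar\Sigma_d-\Sigma_d\|_\infty\lesssim\lambda$ with probability approaching one. The claim follows from $\|\Theta\hat\Sigma_d-I\|_\infty\le m_\Theta\|\hat\Sigma_d-\Sigma_d\|_\infty$.

(iii) We have $\|x_{ik}\|_{\psi_2}\le L:=m_A\tau_z+\tau$, so $\mathbb E\exp\{\|x^k\|_2^2/(nL^2)\}\le2$ by convexity. By Markov's inequality and a union bound, $\max_k\|x^k\|_2^2/n\le2L^2\log p_z$ with probability at least $1-2/p_z$. With probability approaching one, Lemma 4.3 then gives
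$$\frac{\big|\|y-X\hat\beta\|_2-\|u\|_2\big|}{\sqrt n}\le\|\hat\beta-\beta\|_1\max_k\frac{\|x^k\|_2}{\sqrt n}\lesssim\Delta_n .$$
Since $\mathbb Eu_i^4=O(1)$, Chebyshev's inequality gives $\|u\|_2^2/n=\sigma_u^2+o_P(1)$. Lemma 4.3 also gives $\hat\Theta_{jj}=\Theta_{jj}+o_P(1)$. As $\sigma_u$ and $\Theta_{jj}$ are bounded, $\hat\omega_j=\sigma_u\Theta_{jj}^{1/2}+o_P(1)=\omega_j+o_P(1)$. ∎

**Proof of Corollary 4.6.** Lemma 4.5 supplies (L3) and (L4), and (L5) holds with $t_n=1$. Then $\Delta_n\lesssim(s_A+s_\beta+s_\Theta)(\log p_z)/\sqrt n\to0$, which is (L6). Lemma 4.4 gives condition (2), (L1) gives (4), and Lemma 4.5(iii) gives the consistency of $\hat\omega_j$. Conditions (1) and (3) need not be checked, by the remarks after Theorem 3.2. That theorem completes the proof. ∎
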